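# ASYMPTOTIC STABILITY WITHOUT SYMMETRY FOR THE MULTIDIMENSIONAL COMPRESSIBLE NAVIER-STOKES-RIESZ SYSTEM WITH A VACUUM FREE BOUNDARY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the physical vacuum free boundary problem for a viscous gas attracted by the Riesz kernel $|x|^{2s-n}$, for all $n\ge2$ and $0<s<n/2$. We prove that the compactly supported steady states are nonlinearly asymptotically stable under small perturbations with zero angular momentum. No symmetry is assumed. The adiabatic exponent is any $\gamma>2-2s/n$, subject to $\gamma<(2-2s)/(1-2s)$ when $s<1/2$. The viscosities may be constant or may degenerate like $\rho^\theta$. The free boundary and $\rho^{\gamma-1}$ converge uniformly at the rate $t^{-(\gamma-1)/(\gamma-\theta)}$, and this rate is optimal.

## 1. INTRODUCTION

A viscous gas which fills a moving domain $\Omega(t)\subset\mathbb R^n$ and is held together by a Riesz force obeys

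$$\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla\rho^\gamma=\operatorname{div}\big(\rho^\theta\,\mathbb S(\nabla u)\big)+\rho\,\nabla K*\rho .\tag{1.1}$$

Here $K(x)=c_K|x|^{2s-n}$ with $c_K>0$, the density is extended by zero, and

$$\mathbb S(\nabla u)=\mu\Big(\nabla u+\nabla u^{\mathsf T}-\frac2n(\operatorname{div}u)I\Big)+\lambda(\operatorname{div}u)I,\qquad \mu,\lambda>0 .$$

The boundary moves with the gas, and

$$\rho=0,\qquad \rho^\theta\,\mathbb S(\nabla u)\mathbf n=0\qquad\text{on }\partial\Omega(t).\tag{1.2}$$

Put $\gamma_c=2-2s/n$. Put $\gamma^*=(2-2s)/(1-2s)$ if $s<1/2$ and $\gamma^*=\infty$ otherwise. Carrillo, Hoffmann, Mainini and Volzone [4, Theorem 1 and Section 3] proved that for $\gamma>\gamma_c$ the free energy has a minimizer $\bar\rho$ of any prescribed mass. It is bounded, radial, non-increasing and compactly supported, and for some constant $c_0$

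$$\frac{\gamma}{\gamma-1}\bar\rho^{\gamma-1}=(K*\bar\rho-c_0)_+ .\tag{1.3}$$

They showed that it is a steady state when $\gamma<\gamma^*$. We fix such a $\bar\rho$ and assume throughout that

$$n\ge2,\qquad 0<s<\frac n2,\qquad \gamma_c<\gamma<\gamma^*,\qquad 0\le\theta\le1,\qquad \theta<\gamma-\frac13 .\tag{1.4}$$

The last condition is automatic if $s\le n/3$ or $\theta\le2/3$.

Consider a small perturbation of $(\bar\rho,0)$ with the same mass and zero angular momentum, viewed from its center of mass. We prove that it generates a global strong solution, and that

$$\operatorname{dist}\big(\partial\Omega(t),\partial\{\bar\rho>0\}\big)+\|\rho^{\gamma-1}(t)-\bar\rho^{\gamma-1}\|_{L^\infty(\mathbb R^n)}\le C\epsilon_0(1+t)^{-\frac{\gamma-1}{\gamma-\theta}} .\tag{1.5}$$

Here dist is the Hausdorff distance and $\epsilon_0$ is the size of the data. Neither the exponent in (1.5) nor the threshold $\gamma_c$ can be improved.

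There are three difficulties. Without symmetry, every rearrangement of particles that preserves $\bar\rho\,dx$ is an equilibrium, so the linearized operator has an infinite-dimensional kernel. The relaxation rate vanishes at the vacuum, so there is no spectral gap, and $\|\nabla u\|_{L^\infty}$ can only be expected to decay like $1/t$. Finally, for $s<1/2$ the force is a non-local operator of positive order.

We now describe earlier work. Our starting point is the paper of Carrillo, Duan, Wróblewska-Kamińska and Zhang [3]. They proved stability, with decay in weighted $L^2$ norms, for symmetric perturbations when $n=1$, $\theta=0$, $3/8<s<1/2$ and $2(1-s)<\gamma<1+2s/3$. For radial flows with the Newtonian kernel in $\mathbb R^3$, Jang [12] proved local existence, and Jang and Tice [13] proved instability for $6/5<\gamma<4/3$. Luo, Xin and Zeng proved radial asymptotic stability for $4/3<\gamma<2$, with $\theta=0$ in [15] and $0<\theta\le\gamma/2$ in [16]. Recent results for degenerate viscosities [5, 19] also assume radial symmetry. Without symmetry, Gui, Wang and Wang [10] proved local well-posedness in conormal spaces for constant viscosities. For the Euler-Riesz system, orbital stability and instability of finite-energy solutions are treated by Carrillo, Charles, Chen and Yuan [2]. We know of no earlier asymptotic stability theorem for (1.1)-(1.2) with $n\ge2$ and a non-Newtonian kernel, even for radial flows. The cases $n=1$, $\gamma\ge\gamma^*$ and nonzero angular momentum are not treated here.

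Section 2 states the results. Section 3 contains the a priori estimates, and Section 4 proves local existence and the theorems. Appendix A concerns the steady state, and Appendix B proves the linear inequalities.

## 2. LAGRANGIAN FORMULATION AND MAIN RESULTS

### 2.1. Lagrangian formulation

After rescaling $x$ and $t$, which changes only $c_K,\mu,\lambda$, the set $\{\bar\rho>0\}$ is the unit ball $B$. Let $\eta_0:B\to\Omega(0)$ push $\bar\rho\,dx$ forward to $\rho_0\,dx$, and let $\eta_t=u(t,\eta)$, $\eta(0)=\eta_0$. Set

$$v=\eta_t,\quad U=\eta-x,\quad F=\nabla\eta,\quad J=\det F,\quad m=\bar\rho^\theta,\quad \Delta f=f(x)-f(y).$$

Then $\rho(t,\eta)=\bar\rho/J$. With $\mathbb A(F)P=J^{1-\theta}\mathbb S(PF^{-1})F^{-\mathsf T}$, define

$$\mathcal I(\eta)=\int\frac{\bar\rho^\gamma J^{1-\gamma}}{\gamma-1}-\frac12\iint K(\Delta\eta)\bar\rho(x)\bar\rho(y),\qquad \langle A(\eta)v,\phi\rangle=\int m\,\mathbb A(F)\nabla v:\nabla\phi .\tag{2.1}$$

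The problem (1.1)-(1.2) becomes

$$\bar\rho v_t+A(\eta)v+\mathcal I'(\eta)=0 .\tag{2.2}$$

This is tested against all $\phi\in C^\infty(\bar B)$, so it includes the stress condition. We write $A=A(x)$ and $L=\mathcal I''(x)$.

By (1.3), $\mathcal I'(x)=0$. A *relabeling* is a bi-Lipschitz map $g$ of $\bar B$ onto itself which preserves $\bar\rho\,dx$. A change of variables gives $\mathcal I'(g)=0$ for every relabeling.

We assume that at $t=0$

$$\int\bar\rho\,\eta=0,\qquad\int\bar\rho\,v=0,\qquad\int\bar\rho\,\eta\wedge v=0 .\tag{2.3}$$

The first two conditions fix a Galilean frame. Testing (2.2) with constants and with infinitesimal rotations of $\eta$ shows that (2.3) persists.

### 2.2. Conormal spaces

Let $r=|x|$, $d=(1-r^2)/2$, and

$$\alpha=\frac1{\gamma-1},\qquad a=\alpha\theta,\qquad\kappa=\alpha+1-a=\frac{\gamma-\theta}{\gamma-1},\qquad b_i=\frac{a+1+i\kappa}2\quad(i=0,1,2).$$

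By Lemma A.1, $\bar\rho\approx d^\alpha$, $m\approx d^a$ and $\bar\rho^\gamma/m\approx d^\kappa$. From (1.4),

$$\alpha+2s>1,\qquad a\le\alpha,\qquad\kappa\ge1,\qquad b_0-1<\kappa,\qquad b_1=1+\alpha/2 .\tag{2.4}$$

The letter $Z$ denotes any of the following vector fields:

- the rotations $O=x_p\partial_q-x_q\partial_p$;
- the fields $\chi\partial_p$, where $\chi\in C_c^\infty(B)$ equals $1$ for $r\le3/4$;
- the field $Z_0=z(r)\partial_r$, where $z$ is smooth on $[0,1)$, vanishes near $0$, and equals $\bar\rho^{-1}r^{1-n}\int_r^1\bar\rho\,r^{n-1}dr\approx d$ for $r\ge1/2$.

Let $C^\infty_{co}$ be the class of $f$ with all $Z^If$ bounded. By Lemma A.1 it contains $(\bar\rho/d^\alpha)^{\pm1}$ and the gradients of the coefficients of $Z$. The functions $c_Z=\bar\rho^{-1}\operatorname{div}(\bar\rho Z)$ are smooth, and constant near $\partial B$. We put $\tilde Z=Z+c_Z$, so that $\int\bar\rho\,\tilde Zf=0$.

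Let $d_j=2^{-j}$, $S_0=\{d>1/8\}$ and $S_j=\{d_j/8<d<d_j/2\}$ for $j\ge1$. Define

$$[f]_{k,j}^2=\frac1{d_j}\sum_{|I|\le k}\int_{S_j}|Z^If|^2,\qquad\|f\|_{k,b}^2=\sum_jd_j^{2b}[f]_{k,j}^2,\qquad|f|_{k,b}=\sup_jd_j^{b}[f]_{k,j}.$$

Thus $\|\cdot\|_{0,b}$ is a norm on $L^2_b=L^2(d^{2b-1}dx)$. We write $\|f\|_k=\|f\|_{k,b_0}$ for the weight $m$, $\|f\|_{k,\bar\rho}=\|f\|_{k,(\alpha+1)/2}$ for the weight $\bar\rho$, and $\|f\|_{\bar\rho}^2=\int\bar\rho|f|^2$. We also write

$$Df=(f,\nabla f),\qquad D_0f=(f/d,\nabla f),\qquad\mathbb H_b=\{f:Df\in L^2_b\},\qquad\mathbb H=\mathbb H_{b_0}.$$

In the coordinates $(\log d,x/r)$, the norm $[\cdot]_{k,j}$ with $j\ge1$ is uniformly equivalent to the $H^k$ norm on a fixed cylinder. Hence, uniformly in $j$, it is an algebra norm controlling $L^\infty(S_j)$ when $k\ge n$, Moser's product and composition estimates hold, and

$$[f]_{k,j}\lesssim[f]_{k_0,j}^{1-\vartheta}[f]_{k_1,j}^{\vartheta}\qquad\text{if }k\le(1-\vartheta)k_0+\vartheta k_1 .\tag{2.5}$$

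Summing the Gagliardo-Nirenberg and Moser inequalities over $j$ gives

$$\|Z^If\|_{L^{2k/|I|}(m)}\lesssim\|f\|_\infty^{1-|I|/k}\|f\|_k^{|I|/k},\qquad\|fg\|_k\lesssim\|f\|_\infty\|g\|_k+\|f\|_k\|g\|_\infty .\tag{2.6}$$

Integration along rays gives

$$[f]_{k,j}\lesssim\sum_{i\le j}d_i[Df]_{k,i},\qquad\text{and hence}\qquad\|D_0f\|_{k,b}\approx\|Df\|_{k,b}\quad(b>1).\tag{2.7}$$

By (2.7) and Rellich's theorem, $\mathbb H$ embeds compactly in $L^2(m)\subset L^2(\bar\rho)$. Also $C^\infty(\bar B)$ is dense in $\mathbb H$, and $C_c^\infty(B)$ is dense in $\mathbb H_b$ for $b>1$.

For a functional $\mathcal F$, define $\langle\hat Z\mathcal F,\phi\rangle=-\langle\mathcal F,Z\phi\rangle$ when $D\phi\in C^\infty_{co}$. Then $\hat Z(\bar\rho f)=\bar\rho\tilde Zf$. Let $\|\cdot\|_*$ be the norm of $\mathbb H^*$, and $\|\mathcal F\|_{k,*}=\sum_{|I|\le k}\|\hat Z^I\mathcal F\|_*$.

### 2.3. Main results

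Integers $N<M$, depending only on $n,s,\gamma,\theta$, are fixed in the proof. Define $v_1$ by $\bar\rho v_1=-A(\eta_0)v_0-\mathcal I'(\eta_0)$, and set

$$\epsilon_*=\|DU_0\|_M+\|v_0\|_{M,\bar\rho},\qquad\epsilon_0=\epsilon_*+|DU_0|_{N,0}+\|Dv_0\|_0+\|v_1\|_{\bar\rho}.$$

**Definition 2.1.** A strong solution on $[0,T]$ is a map $\eta=\eta_0+\int_0^tv$ with $v(0)=v_0$ such that:

1. $\|\nabla U\|_\infty\le1/2$, and (2.2) holds;
2. $v$ is continuous in time for $\|\cdot\|_{M,\bar\rho}$, and $v_t\in C([0,T];L^2(\bar\rho))\cap L^2(0,T;\mathbb H)$;
3. $\|Dv\|_M+|Dv|_{N,0}\in L^2(0,T)$.

**Theorem 2.1.** *Assume (1.4) and (2.3). If $\epsilon_0$ is small enough, then (2.2) has a unique global strong solution. It has the form $\eta=g+w$, where $g(t)$ is a relabeling, and for all $t\ge0$*

$$|DU(t)|_{N,0}^2+(1+t)\int_t^\infty|Dv|_{N,0}^2\le C\epsilon_0^2,\tag{2.8}$$

$$\|v\|_{N,\bar\rho}^2+\|Dv\|_0^2+\|v_t\|_{\bar\rho}^2+\|Dw\|_{N,b_1}^2\le C\epsilon_0^2(1+t)^{-\frac{2\gamma-1}{\gamma-\theta}},\tag{2.9}$$

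$$\|w\|_\infty+\|d\,\nabla w\|_\infty\le C\epsilon_0(1+t)^{-\frac{\gamma-1}{\gamma-\theta}}.\tag{2.10}$$

**Theorem 2.2.** *The corresponding solution $(\rho,u,\Omega(t))$ of (1.1)-(1.2) satisfies (1.5). Moreover $\rho^{\gamma-1}$ is comparable in $\Omega(t)$ to the distance from $\partial\Omega(t)$, uniformly in time.*

**Theorem 2.3.** *There are arbitrarily small data with $\eta_0\in C^\infty(\bar B)$ and $v_0=0$ for which the left side of (1.5) is at least $c\,t^{-(\gamma-1)/(\gamma-\theta)}$ for all $t\ge1$, with $c>0$.*

**Remark 2.1.** The only compatibility condition is $v_1\in L^2(\bar\rho)$, as in [3, 16]. By Lemma 3.1(iii) it holds, for example, for every smooth $\eta_0$ near the identity when $\nabla v_0\in C_c^\infty(B)$.

**Remark 2.2.** Zero angular momentum is necessary for convergence to $(\bar\rho,0)$. The condition $\gamma>\gamma_c$ is also necessary. The mass-preserving dilations of a steady state are steady if $\gamma=\gamma_c$. They have strictly smaller energy if $\gamma<\gamma_c$, and the energy cannot increase.

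The proof runs as follows. We write $\eta=g+w$ with $w$ in a fixed complement of $\{\operatorname{div}(\bar\rho\xi)=0\}$, which is built from Bogovskii's operator. This is the usual normal form near a manifold of equilibria [18], although here there is no spectral gap. On this complement the force controls $d^\kappa\nabla w$. The energy method then gives decay outside the layer $d\lesssim t^{-1/\kappa}$. Inside the layer we integrate the equation from the boundary, as in [15, 16, 3], and use Gronwall's inequality. That step loses one derivative but gains a power of $d$. We recover the derivative by interpolating with a bounded energy of much higher order, in the spirit of Guo and Tice [11].

*Notations.* Implicit constants may depend on $\bar\rho$, the parameters and the number of derivatives, but not on time or on the index of $S_j$. Spatial integrals are over $B$.

## 3. A PRIORI ESTIMATES

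Fix $\kappa'$ with $\max(0,b_0-1)<\kappa'<\kappa$. The integer $N\ge2n$ is chosen in Section 4.1. Put $N_1=N+n+1$, and take $\delta\in(0,1/8)$ so small that

$$\alpha'=\alpha-(N+2)\delta>0,\qquad\beta=\min(2s,\alpha'+2s-1)>0 .$$

The integer $M$ is chosen last. For $f\ge0$ on $[0,T]$ let

$$\{f\}_\nu=\sup_{0\le t\le T}(1+t)^{\nu+1/2}\|f\|_{L^2(t,T)} .$$

This measures decay like $t^{-1-\nu}$. Hölder's inequality gives $\{f^{1-\vartheta}h^\vartheta\}_{(1-\vartheta)\nu+\vartheta\nu'}\le\{f\}_\nu^{1-\vartheta}\{h\}_{\nu'}^\vartheta$. A dyadic sum gives $\int_t^Tf\lesssim(1+t)^{-\nu}\{f\}_\nu$ for $\nu>0$.

Except in Lemmas 3.1 and 3.6, $\eta$ is a strong solution satisfying (2.3) and the ***a priori*** assumption

$$\sup_{[0,T]}\big(|DU|_{N,0}+|DU|_{N_1,\delta}\big)+\{|Dv|_{N,0}\}_0\le\epsilon_1,\tag{3.1}$$

where $\epsilon_0\le\epsilon_1$ and $\epsilon_1$ is small depending on $M$.

### 3.1. Lower-order estimates

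We first show that the Riesz force obeys the same bounds as the pressure.

**Lemma 3.1.** *Let $\psi=x+u$ with $\|\nabla u\|_\infty\le1/2$, and let $W=d^\kappa D_0w$.*

*(i) For all $k$ and $I$,*

$$\|Lw\|_{k,*}\lesssim\|W\|_k,\qquad\|\hat Z^ILw-L\tilde Z^Iw\|_*\lesssim\|W\|_{|I|-1},$$

$$\|(\mathcal I''(\psi)-L)w\|_{k,*}\lesssim\|\nabla u\|_\infty\|W\|_k+\|\nabla u\|_k\|W\|_\infty .$$

*The last term may be omitted when $k=0$.*

*(ii) If $|\nabla u|_{N,0}+|\nabla u|_{N_1,\delta}\le\epsilon\le1$, then $\|(\mathcal I''(\psi)-L)w\|_{N,*}\lesssim\epsilon\|W\|_N$.*

*(iii) If $|\nabla u|_{N_1,\delta}\le H$, the interaction part of $\mathcal I'(\psi)-\mathcal I'(x)$ equals $\bar\rho\,\mathfrak g$, with $|\mathfrak g|_{N,0}\le C_H|\nabla u|_{N_1,\delta}$.*

*Parts (i) and (ii) also hold for $A,A(\psi)$ in place of $L,\mathcal I''(\psi)$, with $W=Dw$.*

*Proof.* The viscous and pressure terms have the form $\int\Sigma:\nabla\phi$. The operation $\hat Z$ replaces $\Sigma$ by $Z\Sigma$ plus $C^\infty_{co}$ multiples of $\Sigma$. For these terms the claims follow from $\bar\rho^\gamma\approx md^\kappa$, from (2.6), and from the algebra property of $[\cdot]_{N,j}$.

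The interaction terms have the form $\frac12\iint G\cdot\Delta\phi\,\bar\rho(x)\bar\rho(y)$ with $G(x,y)$ antisymmetric. Since $\Delta Z\phi=(Z_x+Z_y)\Delta\phi$, the operation $\hat Z$ replaces $G$ by

$$\big(Z_x+Z_y+c_Z(x)+c_Z(y)\big)G .$$

The integration by parts is justified by cutting off $\partial B$ and the diagonal, because $Z_x+Z_y$ applied to the cutoffs stays bounded. Denote the kernel obtained from $\hat Z^I$ by $G^I$. It is no more singular than $G$, because

$$(Z_x+Z_y)\nabla^pK(\Delta\psi)=\nabla^{p+1}K(\Delta\psi)(\Delta Zx+\Delta Zu).$$

Let $f^\sharp(x,y)$ be the average of $|f|$ over the segment $[x,y]$. Taking $G=-\nabla^2K(\Delta\psi)\Delta w$, we find that the interaction part of $\langle\hat Z^I\mathcal I''(\psi)w,\phi\rangle$ is bounded by a sum of terms

$$\iint\bar\rho(x)\bar\rho(y)\frac{|\Delta Z^{I_0}w|}{|x-y|^{n+1-2s}}\prod_{p=1}^q(Z^{I_p}\nabla u)^\sharp\,(\nabla\phi)^\sharp,\qquad\sum_{p=0}^q|I_p|\le|I| .\tag{3.2}$$

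For $\mathcal I''(\psi)-L$, the fundamental theorem of calculus along $x+\tau u$ gives the same terms with $1\le q\le|I|+1$. For the commutator in (i) only terms with $q=0$ and $|I_0|<|I|$ remain.

Let $d_-\le d_+$ be the two numbers $d(x),d(y)$, and put $d\pi=d_-^a|x-y|^{\beta-n}dx\,dy$. Since $d$ is concave, $d\ge d_-$ on $[x,y]$. Jensen's inequality and the variables $(x+\tau(y-x),\,y-x)$ therefore give

$$\|f^\sharp\|_{L^p(\pi)}+\|f(x)\|_{L^p(\pi)}\lesssim\|f\|_{L^p(m)},\qquad1\le p\le\infty .\tag{3.3}$$

Next we claim that

$$\bar\rho(x)\bar\rho(y)\,d_+^{\alpha'-\alpha}\frac{|\Delta w|}{|x-y|^{n+1-2s}}\lesssim d_-^a|x-y|^{\beta-n}\big(W^\sharp+|W(x)|+|W(y)|\big).\tag{3.4}$$

If $|x-y|\le d_+/4$, then $d\approx d_+$ on the segment. We use $|\Delta w|\lesssim d_+^{-\kappa}|x-y|W^\sharp$ and $d_+^{\alpha'-1}|x-y|^{2s}\lesssim|x-y|^\beta$. If $|x-y|>d_+/4$, we use $\bar\rho|w|\lesssim d^a|W|$ and $d(x)^ad(y)^\alpha\le d_-^ad_+^\alpha$, which holds because $a\le\alpha$. This proves (3.4).

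Apply (3.4) to $Z^{I_0}w$ in (3.2). Use Hölder's inequality in $\pi$, with $(\nabla\phi)^\sharp$ in $L^2$ and the other factors in $L^{2k_1/|I_p|}$, where $k_1=\sum|I_p|$. If $k_1=0$, place $W$ in $L^2$ and $\nabla u$ in $L^\infty$. Then (3.3), (2.6) and Young's inequality give (i).

For (ii), $|Z^{I_p}\nabla u|\lesssim\epsilon d^{-\delta}$ implies $(Z^{I_p}\nabla u)^\sharp\lesssim\epsilon d_+^{-\delta}$. These losses are absorbed by the factor $d_+^{\alpha'-\alpha}$ in (3.4).

For (iii), take $G=\nabla K(x-y)-\nabla K(\Delta\psi)$, $|I|\le N$ and $\epsilon=|\nabla u|_{N_1,\delta}$. By antisymmetry it suffices to bound $\int_{|x-y|>\varepsilon}G^I\bar\rho(y)\,dy$ by $C_H\epsilon$, uniformly in $x$ and $\varepsilon$. Where $|x-y|>d(x)/4$, the integrand is $O(\epsilon|x-y|^{\alpha'+2s-1-n})$, which is integrable. In the remaining ball, replace every $\Delta f$ by $\nabla f(x)(x-y)$, and freeze $\bar\rho$ and the coefficients at $x$. The result is odd in $x-y$ and has integral zero. Since $|\nabla^2Z^Iu|\lesssim\epsilon d^{-1-\delta}$, the error is $O(\epsilon d^{\alpha'-1}|x-y|^{2s-n})$. Its integral is $O(\epsilon d^{\alpha'+2s-1})$. $\square$

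Let $\operatorname{Div}\xi=\bar\rho^{-1}\operatorname{div}(\bar\rho\xi)$. Appendix B constructs an operator $\mathcal R$ with $\operatorname{Div}\mathcal Rf=f$ whenever $\int\bar\rho f=0$. Thus $\mathcal P=\mathcal R\operatorname{Div}$ is a projection and $\operatorname{Div}\mathcal P=\operatorname{Div}$.

**Lemma 3.2.** *We have $\eta=g+w$, where $g$ is a relabeling, $w=\mathcal Pw$ and $\int\bar\rho w=0$. In each of the norms $|\cdot|_{N,0}$, $|\cdot|_{N_1,\delta}$, $\|\cdot\|_M$, both $D(g-x)$ and $Dw$ are bounded by $C$ times $DU$. Moreover*

$$|D(w-\mathcal PU)|_{N,0}\lesssim\epsilon_1^2,\tag{3.5}$$

*and $e=w_t-\mathcal Pv$ satisfies*

$$\|De\|_N\lesssim\epsilon_1\|Dv\|_N,\qquad\|De\|_M\lesssim\epsilon_1\|Dv\|_M+\|DU\|_M|Dv|_{N,0}.\tag{3.6}$$

*Proof.* We solve a Jacobian equation by contraction, as in [7]. Put $D_1\xi=(\xi,\nabla\xi,x\cdot\xi/d)$ and

$$g=\frac{x+\xi}{\sqrt{1+|\xi|^2}}=x+\xi+\mathcal G(\xi),\qquad\text{so that}\qquad d(g)=d\,\frac{1-x\cdot\xi/d}{1+|\xi|^2}.$$

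If $\|D_1\xi\|_\infty$ is small, $g$ is a bi-Lipschitz map of $\bar B$ onto itself. By Lemma A.1 and the formula for $d(g)$,

$$\bar\rho(g)\det\nabla g=\bar\rho\,\big(1+\operatorname{Div}\xi+\mathcal N(\xi)\big).$$

Here $\mathcal N$ and $D\mathcal G$ are smooth functions of $D_1\xi$, of class $C^\infty_{co}$ in $x$, which vanish to second order at $0$. Integration gives $\int\bar\rho\,\mathcal N=0$. Consider the equation

$$\xi=(1-\mathcal P)\big(U-\mathcal G(\xi)\big)-\mathcal R\mathcal N(\xi).\tag{3.7}$$

We have $\operatorname{Div}\xi=\operatorname{div}\xi+c\,x\cdot\xi/d$, where $c\in C^\infty_{co}$ tends to $-\alpha$ at $\partial B$. So $D\xi$ controls $D_1\xi$ when $\operatorname{Div}\xi=0$. By Lemma B.1, the maps $Df\mapsto D_1(1-\mathcal P)f$ and $f\mapsto D_1\mathcal Rf$ are therefore bounded in all norms in the statement.

It follows that (3.7) is a contraction on the set $|D_1\xi|_{N,0}\le C|DU|_{N,0}$. In the other two norms, Moser's estimate bounds the nonlinear terms by $C\|D_1\xi\|_\infty$ times the norm of $D_1\xi$. The asserted bounds thus hold for all iterates and for the limit.

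Equation (3.7) gives $\operatorname{Div}\xi=-\mathcal N$, so $g$ is a relabeling. It also gives

$$w=\eta-g=\mathcal PU+\mathcal R\mathcal N-\mathcal P\mathcal G .$$

Hence $w=\mathcal Pw$, and (3.5) holds. Also $\int\bar\rho g=0=\int\bar\rho\eta$.

Finally, take difference quotients of (3.7) in time and absorb the terms with a factor $\epsilon_1$. This bounds $D_1\xi_t$ by $Dv$ in $|\cdot|_{N,0}$ and in $\|\cdot\|_N$. By (2.6) it also gives $\|D_1\xi_t\|_M\lesssim\|Dv\|_M+\|DU\|_M|Dv|_{N,0}$. Since $e=\partial_t(\mathcal R\mathcal N-\mathcal P\mathcal G)$, the same product estimates give (3.6). $\square$

Since $\mathcal I'(g)=0$, equation (2.2) now reads

$$\bar\rho v_t+Av+Lw=\mathcal F,\qquad w_t=\mathcal Pv+e,\tag{3.8}$$

$$\mathcal F=(A-A(\eta))v+\int_0^1\big(L-\mathcal I''(g+\tau w)\big)w\,d\tau .$$

**Lemma 3.3.** *For $k\le M$ let $\mathcal D_k=\|Dv\|_k^2+\|Dw\|_{k,b_2}^2$. There is a quadratic form $\mathcal E_k\approx\|v\|_{k,\bar\rho}^2+\|Dw\|_{k,b_1}^2$ such that*

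$$\mathcal E_k'+c\,\mathcal D_k\le C\big(\|\mathcal F\|_{k,*}^2+\|De\|_k^2\big).$$

*Proof.* Let $|I|=k$, $v_I=\tilde Z^Iv$, $w_I=\tilde Z^Iw$, and $Y=\|\mathcal F\|_{k,*}+\|De\|_k+\mathcal D_{k-1}^{1/2}$, with $\mathcal D_{-1}=0$. By Lemma 3.1(i) and (2.7),

$$\bar\rho\,\partial_tv_I+Av_I+Lw_I=\mathcal F_I,\qquad\|\mathcal F_I\|_*\lesssim Y .\tag{3.9}$$

Let $\xi=(1-\mathcal P)v$. Then $\operatorname{Div}\xi=0$ and $\partial_tw_I=v_I+\tilde Z^I(e-\xi)$. We claim that $\|D\mathcal P\tilde Z^I\xi\|_0\lesssim Y$. For $k=0$ this term vanishes. For $k\ge1$, let $\mathcal L^I\xi$ be $Z^I\xi$ with the rotations acting as Lie derivatives. Then $\|D(\tilde Z^I-\mathcal L^I)\xi\|_0\lesssim\|D\xi\|_{k-1}$. Lie derivatives along rotations commute with Div, the fields $\chi\partial_p$ have compact support, and $x\cdot Z_0\xi=(Z_0-z/r)(x\cdot\xi)$. Hence

$$\|\operatorname{Div}\mathcal L^I\xi\|_0\lesssim\|D_1\xi\|_{k-1}\lesssim\|Dv\|_{k-1},$$

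and Lemma B.1 proves the claim. Since $L=L\mathcal P$ by (B.3), we obtain

$$L\partial_tw_I=L(v_I+e_I),\qquad\|De_I\|_0\lesssim Y .$$

Test (3.9) with $v_I$. This gives

$$\tfrac12\tfrac d{dt}\big(\|v_I\|_{\bar\rho}^2+\langle Lw_I,w_I\rangle\big)+\langle Av_I,v_I\rangle=\langle\mathcal F_I,v_I\rangle+\langle Lw_I,e_I\rangle .$$

We have $\int\bar\rho v_I=0$. The moment $\int\bar\rho\,x\wedge v_I$ is $O(Y)$ if $k\ge1$, by integration by parts. It is $O(\epsilon_1\|v\|_0)$ if $k=0$, by (2.3). So Lemma B.2 gives $\langle Av_I,v_I\rangle\ge c\|Dv_I\|_0^2-CY^2$.

Next test (3.9) with the Riesz representative $\phi_I\in\mathbb H$ of $Lw_I\in\mathbb H^*$. Since $\|D\partial_t\phi_I\|_0\lesssim\|Dv_I\|_0+Y$, we get

$$\tfrac d{dt}\int\bar\rho\,v_I\cdot\phi_I+\tfrac12\|Lw_I\|_*^2\le C\big(\|Dv_I\|_0^2+Y^2\big).$$

As $\int\bar\rho w_I=0$, Lemma A.2 and (B.3) give $\|Lw_I\|_*^2\lesssim\langle Lw_I,w_I\rangle$. Adding a small multiple of the second relation to the first, we obtain $E_I\approx\|v_I\|_{\bar\rho}^2+\langle Lw_I,w_I\rangle$ with

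$$E_I'+c\big(\|Dv_I\|_0^2+\|Lw_I\|_*^2\big)\le CY^2 .$$

Define $\mathcal E_k=\sum_{|I|=k}E_I+C_k\mathcal E_{k-1}$ inductively, with $\mathcal E_{-1}=0$ and $C_k$ large. Lemma B.3 completes the proof. $\square$

For a large constant $R\ge1$ put

$$\ell(t)=(1+t/R)^{-1/\kappa},\qquad\Theta=\sup_{t\le T}\ \sup_{d_j\le\ell(t)}[Dw(t)]_{N,j},\qquad\mathcal D=\mathcal D_N+\|Dv_t\|_0^2,\qquad\nu_0=\frac{b_0}\kappa .$$

Lemma 3.2 gives $\Theta\lesssim\epsilon_1$.

**Lemma 3.4.** *For a suitable $R$,*

$$\mathcal E_N+\|v_t\|_{\bar\rho}^2+\|Dv\|_0^2\lesssim(\epsilon_0+\Theta)^2\ell^{2b_1},\qquad\{\mathcal D^{1/2}\}_{\nu_0}+\{\ell^{-b_0}\mathcal D^{1/2}\}_0\lesssim\epsilon_0+\Theta .$$

*Proof.* By Lemma 3.1(ii) and (3.6), the right side in Lemma 3.3 is $O(\epsilon_1^2\mathcal D_N)$ when $k=N$. Thus $\mathcal E_N'+c\mathcal D_N\le0$.

Differentiate (2.2) in time and test with $v_t$. By (2.3), $\int\bar\rho v_t$ and $\int\bar\rho\,\eta\wedge v_t$ vanish. Lemmas B.2 and 3.1(i) give

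$$\tfrac d{dt}\big(\|v_t\|_{\bar\rho}^2+\|Dv\|_0^2\big)+c\|Dv_t\|_0^2\le C\big(1+\|\nabla v\|_\infty^2\big)\|Dv\|_0^2 .$$

Let $\mathcal E$ be $\mathcal E_N$ plus a small multiple of the quantity differentiated here. Splitting the sum that defines $\|Dw\|_{N,b_1}$ at $d_j=\ell$ gives $\ell^\kappa\mathcal E\lesssim\mathcal D+\Theta^2\ell^{2b_2}$. Hence, with constants independent of $R$,

$$\mathcal E'+c\ell^\kappa\mathcal E+c\mathcal D\le C\Theta^2\ell^{2b_2}+C\|\nabla v\|_\infty^2\mathcal E .\tag{3.10}$$

Choose $R$ with $cR\ge2b_2/\kappa$ and multiply by $\ell^{-2b_2}$. Since $\int_0^T\|\nabla v\|_\infty^2\lesssim\epsilon_1^2$, Gronwall's inequality gives $\ell^{-2b_2}\mathcal E\lesssim\epsilon_0^2+\Theta^2t$. This is the first claim.

Integrating (3.10) over $(t,T)$ gives $\int_t^T\mathcal D\lesssim(\epsilon_0+\Theta)^2\ell^{2b_1}$. As $2b_1/\kappa=1+2\nu_0$, the second claim follows, with a dyadic sum for the last term. $\square$

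### 3.2. Higher-order estimates

**Lemma 3.5.** *We have*

$$\sup_{[0,T]}\mathcal E_M+\int_0^T\big(\mathcal D_M+\|\bar\rho v_t\|_{M,*}^2\big)\lesssim\epsilon_*^2 .$$

*Proof.* Let $\Lambda=|Dv|_{N,0}+\|d^\kappa D_0w\|_\infty$. Where $d\gtrsim\ell$, Sobolev's inequality gives $d^\kappa|D_0w|\lesssim\ell^{-b_0}\mathcal D^{1/2}$. Where $d\lesssim\ell$, we compare $w$ with its value at the point of the same ray with $d\approx\ell$. Since $|\nabla w|\lesssim\epsilon_1$ and $\kappa\ge1$, we get

$$\|d^\kappa D_0w\|_\infty\lesssim\ell^{-b_0}\mathcal D^{1/2}+\epsilon_1\ell^\kappa .$$

So $\{\Lambda\}_0\lesssim\epsilon_1$, by Lemma 3.4 and (3.1). Lemma 3.1(i) and (3.6) give

$$\|\mathcal F\|_{M,*}+\|De\|_M\lesssim\epsilon_1\mathcal D_M^{1/2}+\Lambda\|DU\|_M,\qquad\|DU\|_M\le\epsilon_*+\int_0^t\mathcal D_M^{1/2}.$$

The weighted Hardy inequality [17] states that

$$\int_0^T\Lambda^2\Big(\int_0^tf\Big)^2dt\le4\,\sup_t\Big(t\int_t^T\Lambda^2\Big)\int_0^Tf^2 .$$

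Hence $\int_0^T\Lambda^2\|DU\|_M^2\lesssim\epsilon_1^2\big(\epsilon_*^2+\int_0^T\mathcal D_M\big)$. Integrate Lemma 3.3 with $k=M$ and absorb the small terms. The bound on $\bar\rho v_t$ then follows from (3.8). $\square$

### 3.3. Pointwise estimates

The next lemma concerns a fixed time and does not use $v=\eta_t$.

**Lemma 3.6.** *Let (2.2) hold, with $|DU|_{N,0}$ small and $|DU|_{N_1,\delta}\le H$. For $n\le k\le N$ and $0\le b\le b_0-1/4$,*

$$[Dv]_{k,j}\le C_Hd_j^\kappa\big([DU]_{k,j}+|DU|_{N_1,\delta}\big)+C_Hd_j^{-b}\big(|Dv|_{k+1,b+1/2}+|v_t|_{k,\kappa'}\big).\tag{3.11}$$

*If $k'$ is large in terms of $k,\gamma,\theta$, and $\vartheta=k/(k'-1)$, then for every $f$*

$$|f|_{k,\kappa'}\lesssim\|f\|_{\bar\rho}^\vartheta\,\|Df\|_0^{1-2\vartheta}\,\|\bar\rho f\|_{k',*}^\vartheta .\tag{3.12}$$

*Proof.* Estimate (3.11) is trivial for $j=0$, so let $j\ge1$. Put

$$\Sigma=m\,\mathbb A(F)\nabla v-\bar\rho^\gamma(J^{1-\gamma}F^{-\mathsf T}-I).$$

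By Lemma 3.1(iii), $\int\Sigma:\nabla\phi=-\int\bar\rho(v_t+\mathfrak g)\cdot\phi$ for all $\phi\in C^\infty(\bar B)$. Let $\omega=x/r$. In polar coordinates, $\partial_r(r^{n-1}\Sigma\omega)$ is a combination $X_1$ of $\Sigma$, $O\Sigma$ and $\bar\rho(v_t+\mathfrak g)$ with smooth coefficients. The algebra property gives

$$[X_1]_{k,i}\le C_H\big(d_i^{a-b-1/2-\delta}|Dv|_{k+1,b+1/2}+d_i^{\alpha}|DU|_{N_1,\delta}+d_i^{\alpha-\kappa'}|v_t|_{k,\kappa'}\big).$$

All three exponents exceed $-1$. Thus $X_1$ is integrable, and the weak formulation forces $\Sigma\omega=0$ at $r=1$. Integrating from the boundary, we find $[\Sigma\omega]_{k,j}\lesssim\sum_{i\ge j}d_i[X_1]_{k,i}$. So $[\Sigma\omega/m]_{k,j}$ is bounded by the right side of (3.11).

By (2.7) the same is true of $[v]_{k+1,j}$, and hence of the tangential part of $\nabla v$. The matrix $\xi\mapsto(\mathbb A(F)(\xi\otimes\omega))\omega$ is positive definite. Solving for $\partial_rv$ gives (3.11).

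For (3.12), let $\chi_j$ be a radial cutoff adapted to $S_j$. Use $\|h\|_{L^2}\lesssim\|h\|_{H^{-1}}+\|\nabla h\|_{H^{-1}}$ with $h=\chi_j\bar\rho\tilde Z^If$. On $\operatorname{supp}\chi_j$, each $\partial_p$ is a combination of the $Z$ whose coefficients have $q$-th derivatives $O(d_j^{-1-q})$. This gives

$$[f]_{k'-1,j}\lesssim d_j^{-\alpha-4}\|\bar\rho f\|_{k',*}.$$

We also have $[f]_{0,j}\lesssim d_j^{-(\alpha+1)/2}\|f\|_{\bar\rho}$. By (2.7), $[f]_{0,j}\lesssim d_j^{-\kappa''}\|Df\|_0$ for some $\kappa''<\kappa'$. Now (2.5) gives (3.12) when $\vartheta$ is small. $\square$

**Lemma 3.7.** *If $M$ is large, there is $\vartheta>0$ such that $\Theta$ and the left side of (3.1) are at most $C\epsilon_2$, where*

$$\epsilon_2=\epsilon_0+\epsilon_1^2+\epsilon_1^{1-\vartheta}\epsilon_*^\vartheta .$$

*Proof.* Put $\vartheta_1=\delta/b_0$ and $\vartheta_2=(N_1-N)/(M-N)$. Take $M$ so large that $(\vartheta_1-\vartheta_2)\nu_0>\vartheta_2/2$. By (2.5),

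$$|f|_{N_1,\delta}\lesssim|f|_{N,0}^{1-\vartheta_1}\|f\|_N^{\vartheta_1-\vartheta_2}\|f\|_M^{\vartheta_2}.\tag{3.13}$$

Apply this to $Dv$, and apply (3.12) to $v_t$ with $k=N$ and $k'=M$. Use (3.1), Lemma 3.4, and Lemma 3.5, which is a bound in $\{\cdot\}_{-1/2}$. For large $M$ we obtain $\nu,\vartheta>0$ such that $\Xi=|Dv|_{N_1,\delta}+|v_t|_{N,\kappa'}$ satisfies

$$\{\Xi\}_\nu+\int_0^T\Xi\lesssim\epsilon_1^{1-\vartheta}\epsilon_*^\vartheta .\tag{3.14}$$

Together with (3.13) for $DU_0$, this gives $|DU|_{N_1,\delta}\lesssim\epsilon_2$. Now (3.11) with $b=0$ reads

$$[Dv]_{N,j}\lesssim d_j^\kappa\big([DU]_{N,j}+\epsilon_2\big)+\Xi .\tag{3.15}$$

Since $U_t=v$, Gronwall's inequality yields

$$[DU(t)]_{N,j}\lesssim\epsilon_2\exp(Cd_j^\kappa t).\tag{3.16}$$

By Lemma B.1(i), $[D\mathcal PU]_{N,i}$ involves only shells with $d_j\lesssim d_i$. If $d_i\le\ell(t)$, the exponential in (3.16) is bounded on all of them. With (3.5) this gives $\Theta\lesssim\epsilon_2$, so Lemma 3.4 holds with $\epsilon_2$ on the right.

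Using (3.15) for $d_j\le\ell$ and $[Dv]_{N,j}\le d_j^{-b_0}\mathcal D^{1/2}$ for $d_j>\ell$, we get

$$|Dv|_{N,0}\lesssim\epsilon_2\ell^\kappa+\Xi+\ell^{-b_0}\mathcal D^{1/2}.$$

Hence $\{|Dv|_{N,0}\}_0\lesssim\epsilon_2$. Finally, (3.16) bounds $[DU]_{N,j}$ up to the time $t_j=d_j^{-\kappa}$. If $t_j<T$, then

$$\int_{t_j}^T[Dv]_{N,j}\le d_j^{-b_0}\int_{t_j}^T\mathcal D^{1/2}\lesssim\epsilon_2\,d_j^{-b_0}t_j^{-\nu_0}=\epsilon_2 .$$

So $|DU|_{N,0}\lesssim\epsilon_2$ on $[0,T]$. $\square$

## 4. PROOF OF MAIN THEOREMS

### 4.1. Proof of Theorem 2.1

We first record a consequence of Lemma 3.6. By (2.5), $|f|_{k+1,b+1/2}\lesssim|f|_{k,b+1/4}+\|f\|_{k''}$ whenever $k''\ge k+4b_0$. Starting from $|Dv|_{k,b_0}\le\|Dv\|_k$, we can therefore use (3.11) to lower $b$ to $0$ in finitely many steps. Combine the result with (3.12), (2.5) and Young's inequality. For every $\varsigma>0$ we get

$$|Dv|_{k,0}\le\varsigma\big(\|Dv\|_{k'}+\|\bar\rho v_t\|_{k',*}+\|Dv_t\|_0\big)+C_{\varsigma,H}\big(1+\|Dv\|_0+\|v_t\|_{\bar\rho}\big).\tag{4.1}$$

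Here $k'=k'(k)>k$ does not depend on $N$. We fix $N=n+k'(n)$, and then $M\ge k'(N)$ large enough for Lemma 3.7.

**Lemma 4.1.** *There is $c_1>0$ with the following property. If $|DU_0|_{N,0}\le c_1$ and $\epsilon_0\le H$, then a unique strong solution exists on an interval $[0,T]$ with $T=T(H)>0$.*

*Proof.* Let $\mathcal K$ be the set of $\tilde v$ with

$$\int_0^T|D\tilde v|_{N,0}^2\le1,\qquad\int_0^T\|D\tilde v\|_M^2\le H_1^2,$$

where $T^{1/2}(1+H_1)\le c_1$. It is closed in $L^2(0,T;\mathbb H)$. For $\tilde\eta=x+\tilde U=\eta_0+\int_0^t\tilde v$ we have $|D\tilde U|_{N,0}\le2c_1$. By (3.13), also $\|D\tilde U\|_M+|D\tilde U|_{N_1,\delta}\le C_H$. We solve

$$\bar\rho v_t+A(\tilde\eta)v=-\mathcal I'(\tilde\eta),\qquad v(0)=v_0 .\tag{4.2}$$

By Lemma B.2, $A(\tilde\eta)+\bar\rho$ is coercive on $\mathbb H$. By Lemma 3.1(i) and $\kappa\ge1$, we have $\|\mathcal I'(\tilde\eta)\|_{M,*}\le C_H$. The time derivatives of $A(\tilde\eta):\mathbb H\to\mathbb H^*$ and of $\mathcal I'(\tilde\eta)\in\mathbb H^*$ have norms $O(|D\tilde v|_{N,0})$.

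Use Galerkin's method with $v_0$ in the approximating spaces. The initial time derivative is then an orthogonal projection of $v_1$. Testing the differentiated equation with $v_t$ gives a solution with $v_t\in C([0,T];L^2(\bar\rho))$ and

$$\sup_t\big(\|Dv\|_0^2+\|v_t\|_{\bar\rho}^2\big)+\int_0^T\|Dv_t\|_0^2\le C_H .\tag{4.3}$$

The flows of the fields $Z$ act boundedly on $\mathbb H$ and on $L^2(\bar\rho)$. So conormal regularity follows by difference quotients and induction on $|I|$, as long as the commutator

$$\mathcal C_I=\hat Z^I(A(\tilde\eta)v)-A(\tilde\eta)\tilde Z^Iv$$

is controlled in $L^2(0,T;\mathbb H^*)$. For $|I|\le N-n$ its coefficients are bounded, and $\|\mathcal C_I\|_*\lesssim\|Dv\|_{|I|-1}$. Testing with $\tilde Z^Iv$ and using (4.2) gives

$$\sup_t\|v\|_{k,\bar\rho}^2+\int_0^T\big(\|Dv\|_k^2+\|\bar\rho v_t\|_{k,*}^2\big)\le C_H\tag{4.4}$$

for $k=N-n$. Then (4.1) with $k=n$ gives $\int_0^T\|\nabla v\|_\infty^2\le C_H$. For $|I|\le M$, (2.6) gives

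$$\|\mathcal C_I\|_*\lesssim\|Dv\|_{|I|-1}+\|D\tilde U\|_M\|\nabla v\|_\infty .$$

So (4.4) holds for $k=M$. It also yields the time continuity in Definition 2.1. The constant in (4.4) does not depend on $H_1$, and we take $H_1^2$ equal to it.

By (4.1) with $k=N$ and (4.3),

$$\int_0^T|Dv|_{N,0}^2\le C_H\varsigma^2+C_{\varsigma,H}T\le1$$

if first $\varsigma$ and then $T$ are small. Thus $\tilde v\mapsto v$ maps $\mathcal K$ into itself.

For two elements of $\mathcal K$, the basic energy estimate and the bound on $\int\|\nabla v\|_\infty^2$ give

$$\|v^1-v^2\|_{L^2\mathbb H}\le C_H\sup_t\|D(\tilde\eta^1-\tilde\eta^2)\|_0\le C_HT^{1/2}\|\tilde v^1-\tilde v^2\|_{L^2\mathbb H}.$$

The map is a contraction for small $T$. The same estimate proves uniqueness among strong solutions. $\square$

Now take $\epsilon_1=C_1\epsilon_0$. If first $C_1$ is large and then $\epsilon_0$ is small, (3.1) holds for small $T$, and Lemma 3.7 improves its right side to $\epsilon_1/2$. The left side of (3.1) is continuous in $T$, so (3.1) holds as long as the solution exists.

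Lemmas 3.4 and 3.5 bound all norms required by Lemma 4.1, including $\|DU(t)\|_M\lesssim\epsilon_0(1+t)^{1/2}$. Hence the solution is global. Estimates (2.8) and (2.9) follow from (3.1) and Lemma 3.4. They imply

$$[Dw]_{N,j}\lesssim\epsilon_0\min\big(1,(\ell/d_j)^{b_1}\big).$$

Since $b_1>1$, we have $\sum_jd_j[Dw]_{N,j}\lesssim\epsilon_0\ell$. By (2.7) this gives (2.10). $\square$

### 4.2. Proof of Theorem 2.2

The maps $\eta(t)$ are uniformly bi-Lipschitz and $\rho^{\gamma-1}(\eta)\approx d$. This proves the second assertion.

Next, $\rho(\eta)=\bar\rho(g)\det\nabla g/J$, and $\bar\rho^{\gamma-1}$ is Lipschitz on $\mathbb R^n$. Hence

$$|\rho^{\gamma-1}(\eta)-\bar\rho^{\gamma-1}(\eta)|\lesssim d|\nabla w|+|w| .$$

The homeomorphism $\eta\circ g^{-1}:\bar B\to\overline{\Omega(t)}$ moves points by at most $\|w\|_\infty$. This bounds the Hausdorff distance. By a degree argument, it also shows that $B\setminus\Omega(t)$ lies within $\|w\|_\infty$ of $\partial B$. Now (1.5) follows from (2.10). $\square$

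### 4.3. Proof of Theorem 2.3

Let $\zeta\in C_c^\infty([0,2))$ satisfy $\zeta(\tau)=\tau$ on $[0,1]$. For small $\epsilon$ and $r_0$ take

$$\eta_0=x\big(1-\epsilon r_0\,\zeta(d/r_0)\big),\qquad v_0=0 .$$

Then (2.3) holds and $\epsilon_*\lesssim\epsilon r_0^{b_0}$. By Lemma 3.1(iii), $\epsilon_0\lesssim\epsilon$ uniformly in $r_0$. By uniqueness the solution is radial, so $\Omega(t)$ is a ball of some radius $\varrho(t)$.

Let $t\ge1$ and $l=r_0t^{-1/\kappa}$. By (3.14) and (3.15), in the layer $1-|x|\le l$ we have

$$|\nabla\eta(t)-I-\epsilon\,\omega\otimes\omega|\lesssim\epsilon\big(r_0+r_0^\kappa+r_0^{\vartheta b_0}\big).$$

Fix $r_0$ so small that $J\ge1+\epsilon/2$ and $\partial_r|\eta|\ge1$ in this layer. At $|x|=1-l$ we then have $|\eta(x)|\le|x|+\varrho(t)-1$. Therefore

$$\bar\rho^{\gamma-1}(\eta)-\rho^{\gamma-1}(\eta)\ge\big(1-(1+\epsilon/2)^{1-\gamma}\big)\bar\rho^{\gamma-1}(x)-C|\varrho(t)-1|\ge c\,\epsilon l-C|\varrho(t)-1| .$$

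This is the required lower bound. $\square$

## APPENDIX A. STATIONARY STATES

On functions $f(r)Y_l(\omega)$, with $Y_l$ a spherical harmonic of degree $l$, convolution with $K$ acts by an operator $K_lf=\int k_l(r,r')f(r')r'^{n-1}dr'$. Writing $K$ as a superposition of Gaussians gives

$$k_l(r,r')=c\int_0^\infty\tau^{n/2-s-1}e^{-\tau(r^2+r'^2)}(\tau rr')^{1-n/2}I_{l+n/2-1}(2\tau rr')\,d\tau .$$

The modified Bessel function $I_\nu$ is positive and strictly decreasing in $\nu\ge0$. Hence $k_1>k_2>\dots>0$ almost everywhere. Put $\Phi=K*\bar\rho$ and $\bar h=\frac\gamma{\gamma-1}\bar\rho^{\gamma-1}$.

**Lemma A.1.** *We have $\bar h\in C^1(\bar B)\cap C^\infty(B)$, $\bar h'(r)<0$ for $0<r\le1$, and $|\nabla^k\bar h|\lesssim d^{1-k}$ for all $k$.*

*Proof.* The function $\Phi$ is Hölder continuous. If it has Hölder exponent $p\le1$, then by (1.3) it has every exponent below $p\min(1,\alpha)+2s$. The gain is at least $\min(1,\alpha)+2s-1>0$, so $\Phi\in C^1(\mathbb R^n)$. Since $\Phi'=K_1\bar\rho'$ and $k_1>0$, we get $\Phi'<0$ for $r>0$. In particular $\bar h\approx d$.

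Let $l=d(x_0)$, and let $\chi$ be a cutoff to $B(x_0,l/2)$ equal to $1$ on $B(x_0,l/4)$. On $B(x_0,l/8)$, for $k\ge1$,

$$|\nabla^kK*((1-\chi)\bar\rho)|\lesssim\int_{l/8<|y|<2}|y|^{2s-n-k+\alpha}dy\lesssim l^{1-k}.$$

So $f(y)=\bar h(x_0+ly)/l\approx1$ satisfies

$$f=c\,l^{\alpha+2s-1}K*\big(\chi(x_0+l\,\cdot)f^\alpha\big)+f_0,$$

with $f_0$ uniformly smooth on $|y|<1/8$. Iterating the interior Hölder estimates for $K$ bounds all derivatives of $f$ at $0$. $\square$

Let $V=\bar\rho/((\gamma-1)\bar h)\approx d^{\alpha-1}$ and $X=L^2(V^{-1}dx)$, so that $X^*=L^2(V\,dx)$. Define $\mathcal H\sigma=\sigma/V-K*\sigma$.

Nondegeneracy results for $s<1$ appear in [1]. Our treatment of the non-radial modes is the standard Perron-Frobenius argument, see [9]. Our substitution for the radial mode was suggested by the deformation of level sets in [8].

**Lemma A.2.** *The map $K*:X\to X^*$ is compact. If $\sigma\in X$ annihilates the affine functions, then $\int\sigma\mathcal H\sigma\gtrsim\|\sigma\|_X^2$.*

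*Proof.* We have $\int_{|x-y|<\varepsilon}K(x-y)V(y)\,dy\lesssim\varepsilon^{\min(2s,\alpha+2s-1)}$. By Schur's test, $K*$ is a norm limit of operators with bounded kernels, so it is compact. It therefore suffices to prove strict positivity in each spherical harmonic.

Let $\mathcal H_l=V^{-1}-K_l$ and $\mathcal Q_l(f)=\int_0^1f\,\mathcal H_lf\,r^{n-1}dr$. For $0<\psi\in X$, the inequality $2f(r)f(r')\le f(r)^2\frac{\psi(r')}{\psi(r)}+f(r')^2\frac{\psi(r)}{\psi(r')}$ gives

$$\mathcal Q_l(f)\ge\int_0^1f^2\,\frac{\mathcal H_l\psi}\psi\,r^{n-1}dr,\tag{A.1}$$

with equality only if $f/\psi$ is constant. Take $\psi=-\bar\rho'$. Then $\mathcal H_1\psi=0$ by (1.3), and $\mathcal H_l\psi>0$ for $l\ge2$. The equality case for $l=1$ is excluded by $\int x\sigma=0$.

Now let $\sigma\in C_c^\infty(B)$ be radial with mean zero. Write $\sigma=\operatorname{div}(xq)=rq'+nq$, where $q$ vanishes near $r=1$. Set

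$$\mathcal T\sigma=rq'=\sigma-nr^{-n}\int_0^r\sigma\,r^{n-1}dr .$$

The trace-free part of $\nabla(xq)$ is $(\omega\otimes\omega-I/n)\,\mathcal T\sigma$, and the entries of $\omega\otimes\omega-I/n$ are harmonics of degree two. Convolution commutes with derivatives, so $K_2\mathcal T=\mathcal TK_0$. Since $xq$ is a gradient, Plancherel's theorem gives

$$\int\sigma K_0\sigma\,r^{n-1}dr=\int\mathcal T\sigma\,K_2\mathcal T\sigma\,r^{n-1}dr .$$

Moreover $\sigma^2r^{n-1}=(rq')^2r^{n-1}+n(r^nq^2)'$ and $(1/V)'=(2-\gamma)|\bar h'|/\bar\rho$. Therefore

$$\mathcal Q_0(\sigma)=\mathcal Q_2(rq')-n(2-\gamma)\int_0^1\frac{|\bar h'|}{\bar\rho}\,q^2r^n\,dr .$$

Put $P(r)=\int_0^r|\bar h'|r^ndr$ and $\Gamma=\int_0^1q'^2P/|\bar\rho'|\,dr$. By homogeneity, $K*\operatorname{div}(x\bar\rho)=\operatorname{div}(x\Phi)-2s\Phi$. Applying $\mathcal T$ gives $K_2(r\bar\rho')=r\bar h'+2sr^{-n}P$, that is,

$$\mathcal H_2(-r\bar\rho')=2s\,r^{-n}P .$$

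So (A.1) with $\psi=-r\bar\rho'$ yields $\mathcal Q_2(rq')\ge2s\Gamma$. By Cauchy-Schwarz, $q^2\le\bar\rho\int_r^1q'^2/|\bar\rho'|$. By Fubini's theorem, the last integral in the formula for $\mathcal Q_0$ is then at most $\Gamma$. Hence

$$\mathcal Q_0(\sigma)\ge\min\big(2s,\ n(\gamma-\gamma_c)\big)\,\Gamma .$$

By density and Fatou's lemma this holds for all radial $\sigma\in X$ with mean zero. Finally, $\Gamma=0$ forces $\sigma=0$. $\square$

## APPENDIX B. SOME IMPORTANT INEQUALITIES

Fix a radial $\varphi\in C_c^\infty(B(0,1/4))$ with integral one. Bogovskii's operator is

$$\mathcal Bf(x)=-\int\varphi(y)(x-y)\int_1^\infty f\big(y+\tau(x-y)\big)\tau^{n-1}d\tau\,dy,\tag{B.1}$$

where $f$ is extended by zero outside $B$. We use the following facts [6].

- It satisfies $\operatorname{div}\mathcal Bf=f-\varphi\int f$ and preserves $C_c^\infty(B)$.
- For $f$ supported in $B$ and $p\ge0$, $\|\mathcal Bf\|_{H^{p+1}}\lesssim\|f\|_{H^p}$.
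- Its kernel has $p$-th derivatives $O(|x-y|^{1-n-p})$. It vanishes unless $x$ lies in the convex hull of $y$ and $\operatorname{supp}\varphi$.

Since $d$ is concave, $|x-y|\lesssim d(x)$ on the support of the kernel. Also $\mathcal B$ commutes with rotations. We define $\mathcal Rf=\bar\rho^{-1}\mathcal B(\bar\rho f)$ and $\mathcal P=\mathcal R\operatorname{Div}$.

**Lemma B.1.** *(i) For all $k$ and $i$,*

$$[D_0\mathcal Rf]_{k,i}\lesssim\sum_{j\ge i-C}2^{(\alpha+1)(i-j)}[f]_{k,j},\qquad[D\mathcal Pv]_{k,i}\lesssim\sum_{j\ge i-C}2^{(\alpha+1)(i-j)}[Dv]_{k,j}.$$

*In particular both maps are bounded in $\|\cdot\|_{k,b}$ and $|\cdot|_{k,b}$ for $b<\alpha+1$.*

*(ii) If $w=\mathcal Pw$ and $\sigma=\operatorname{div}(\bar\rho w)$, then*

$$\|Dw\|_{k,b_2}\lesssim\|\operatorname{Div}w\|_{k,b_2}+\sum_{|I|\le k}\|O^I\sigma\|_* .$$

*Proof.* For $x_0\in B$ let $l=d(x_0)$, $Q=B(x_0,l/8)$ and $\hat Q=B\cap B(x_0,Cl)$. Write $(f)_{k,Q}=\sum_{p\le k}l^{p-n/2}\|\nabla^pf\|_{L^2(Q)}$. Split $\sigma$ by a cutoff to $2Q$. Use the Sobolev bound on the inner part and the kernel bounds on the outer part. This gives

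$$(D_0\mathcal B\sigma)_{k,Q}\lesssim(\sigma)_{k,2Q}+l^{-n}\int_{\hat Q}|\sigma| .\tag{B.2}$$

By Cauchy-Schwarz and Fubini, the last term, as a function of $x_0$, has $[\cdot]_{0,i}$ norm at most $C\sum_{j\ge i-C}2^{i-j}[\sigma]_{0,j}$. The norms $[\cdot]_{k,i}$ can be computed with the operators $d^p\nabla^pO^I$, $p+|I|\le k$. Rotations, acting as Lie derivatives, commute with $\mathcal R$ and $\mathcal P$. So averaging (B.2) over $x_0\in S_i$ proves the estimate for $\mathcal R$.

Next let $\xi$ be a constant vector and $|x|>1/2$. In (B.1) with $f=\xi\cdot\nabla\bar\rho$, replace $\tau$ by the variable $r'=|y+\tau(x-y)|$, which has positive derivative in $\tau$. For a smooth function $E$ we get

$$\mathcal P\xi=-\frac1{\bar\rho}\int_r^1\bar\rho'(r')E(x,r')\,dr'=E(x,r)+\frac1{\bar\rho}\int_r^1\bar\rho(r')\,\partial_{r'}E\,dr' .$$

The last term lies in $d\,C^\infty_{co}$. Hence $D\mathcal P\xi\in C^\infty_{co}$.

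For general $v$, let $\xi$ be its mean over $Q$, and apply (B.2) to $\sigma=\operatorname{div}(\bar\rho(v-\xi))$. For any $\sigma=\operatorname{div}\mathbf j$ with $\mathbf j$ supported in $\bar B$, integration by parts allows us to replace the last term of (B.2) by $l^{-n-1}\int_{\hat Q}|\mathbf j|$. We have $d\gtrsim d(y)$ on every segment from $y\in\hat Q$ to $Q$. So the usual proof of Poincaré's inequality on a convex set gives

$$\int_{\hat Q}\bar\rho|v-\xi|\lesssim l\int_{\hat Q}\bar\rho|\nabla v| .$$

Consequently $(D\mathcal Pv)_{k,Q}\lesssim(Dv)_{k,2Q}+l^{-n-\alpha}\int_{\hat Q}\bar\rho|\nabla v|$. Averaging completes (i).

For (ii), $O^I\sigma$ annihilates constants. By the Riesz representation theorem, $O^I\sigma=\operatorname{div}\mathbf j$ in $\mathbb R^n$, with $\mathbf j$ supported in $\bar B$ and $\|\mathbf j\|_{L^2(1/m)}\lesssim\|O^I\sigma\|_*$. Apply the second form of (B.2) to $\bar\rho w=\mathcal B\sigma$ and to its rotational derivatives. The sum over shells converges because $L^2(1/m)=L^2_b$ with $b=b_2-\alpha-1=(1-a)/2<1$. $\square$

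The weighted Korn inequality is known, see [14]. We include its short derivation.

**Lemma B.2.** $\ \|Dv\|_0^2\lesssim\langle Av,v\rangle+\big|\int\bar\rho v\big|^2+\big|\int\bar\rho\,x\wedge v\big|^2$.

*Proof.* By (B.2), $\nabla\mathcal B$ is bounded on $L^2(1/m)$. Pair $\nabla v$ with $f=\operatorname{div}\mathcal Bf+\varphi\int f$, for $f\in C_c^\infty(B)$. Every second derivative of $v$ is a combination of first derivatives of $\nabla v+\nabla v^{\mathsf T}$. So two integrations by parts give $\|\nabla v\|_0\lesssim\|\nabla v+\nabla v^{\mathsf T}\|_0+\|v\|_0$. The lemma follows from the compactness of $\mathbb H\subset L^2(m)$, since a rigid motion with both moments zero vanishes. $\square$

**Lemma B.3.** *For $w,\phi\in\mathbb H$,*

$$\langle Lw,\phi\rangle=\int\operatorname{div}(\bar\rho w)\,\mathcal H\operatorname{div}(\bar\rho\phi).\tag{B.3}$$

*If $w=\mathcal Pw$, $\int\bar\rho w=0$ and $\|Dw\|_k<\infty$, then $w_I=\tilde Z^Iw$ satisfies*

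$$\|Dw\|_{k,b_1}^2\approx\sum_{|I|\le k}\langle Lw_I,w_I\rangle,\qquad\|Dw\|_{k,b_2}\lesssim\sum_{|I|\le k}\|Lw_I\|_* .\tag{B.4}$$

*Proof. Step 1: the identity.* Let $\mathcal M\phi=\mathcal H\operatorname{div}(\bar\rho\phi)$. Since $\nabla\bar h=\nabla\Phi$ in $B$,

$$\mathcal M\phi=(\gamma-1)\bar h\operatorname{div}\phi+\int\nabla K(x-y)\cdot\Delta\phi\,\bar\rho(y)\,dy .$$

For $w\in C_c^\infty(B)$ and smooth $\eta$,

$$\langle\mathcal I'(\eta),w\rangle=-\int\Big(\bar hJ^{1-\gamma}-\int K(\Delta\eta)\bar\rho(y)\,dy+c_0\Big)\operatorname{div}(\bar\rho F^{-1}w).$$

The bracket vanishes at $\eta=x$, and its derivative there in the direction $\phi$ is $-\mathcal M\phi$. This proves (B.3) for such $w$ and smooth $\phi$. Both sides are continuous on $\mathbb H_{b_1}\times\mathbb H$, so (B.3) follows by density.

*Step 2: $\mathcal M$ is local up to a compact operator.* Let $\mathcal Y_b=\mathbb H_b+dL^2_b$. By (2.7), $\mathcal Y_{b_1}=X^*$. Put $h_1=-\bar h'(1)>0$ and

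$$\mathcal M_0\phi=(\gamma-1)\bar h\operatorname{div}\phi-h_1x\cdot\phi=(\gamma-1)\bar h\operatorname{Div}\phi-(\nabla\bar h+h_1x)\cdot\phi .\tag{B.5}$$

The coefficient $\nabla\bar h+h_1x$ is continuous and vanishes on $\partial B$. By Rellich's theorem, the last term is compact from $\{D_0\phi\in L^2_b\}$ to $dL^2_b$.

We claim that $\mathcal M-\mathcal M_0:\mathbb H_b\to\mathcal Y_b$ is compact for $b=b_0$ and $b=b_1$. For $b_1$ this follows from (B.5), (2.7) and Lemma A.2. For $b_0$, split $\nabla K$ smoothly at $|x-y|\approx\varepsilon$.

Split the inner part once more, at $|x-y|\approx d(x)/4$, into a near piece $T_1\phi$ and a far piece $T_2\phi$. Then

$$\frac{|T_1\phi|}d+|DT_2\phi|\lesssim\int_{|x-y|<\varepsilon}\mathfrak k\,\big((\nabla\phi)^\sharp+|\nabla\phi(x)|\big)dy,\qquad\mathfrak k=\frac{\bar\rho(y)|x-y|^{2s-n}}{d(x)+|x-y|}.$$

As in (3.4), $\mathfrak k\lesssim|x-y|^{\beta-n}$ and $m(x)\mathfrak k\,dx\,dy\lesssim d\pi$. By Cauchy-Schwarz and (3.3), the inner part has norm $O(\varepsilon^{\beta/2})$ from $\mathbb H$ to $\mathcal Y_{b_0}$.

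The outer part is an operator with smooth kernel plus $\mathbf b_\varepsilon\cdot\phi$. The field $\mathbf b_\varepsilon$ is smooth and radial, so $\mathbf b_\varepsilon=-h_\varepsilon x+O(d)$ for a constant $h_\varepsilon$. The $O(d)$ term is compact into $dL^2_{b_0}$. Dominated convergence on $\partial B$ gives $h_\varepsilon\to h_1$. Thus $\mathcal M-\mathcal M_0$ is a norm limit of compact operators.

*Step 3: a right parametrix.* Let $f_\circ(x)=\int f(x+d(x)y)\varphi(y)\,dy$. Standard mollifier estimates on the balls $Q$ show that $f\mapsto f_\circ$ maps $\mathcal Y_b$ to $\mathbb H_b$, and that $f\mapsto f-f_\circ$ maps $\mathcal Y_b$ to $dL^2_b$. Put $\phi_1=-xf_\circ/h_1$. Then $f-\mathcal M_0\phi_1\in dL^2_b$. Define

$$\mathcal Sf=\phi_1+\mathcal R\Big(\frac{f-\mathcal M_0\phi_1}{(\gamma-1)\bar h}\Big).$$

The operator $\operatorname{Div}\mathcal R-1$ has rank one. By Lemma B.1, (B.5) and Step 2, $\mathcal M\mathcal S$ is therefore the identity plus a compact operator, both on $\mathcal Y_{b_0}$ and on $\mathcal Y_{b_1}$.

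It has index zero on both spaces. Since $\mathcal Y_{b_0}$ is dense in $\mathcal Y_{b_1}$, passing to the larger space can only enlarge the kernel and can only shrink the annihilator of the range. Hence the two annihilators coincide, and they lie in $X$.

Let $\sigma\in\mathcal Y_{b_0}^*$ annihilate $\mathcal M\mathbb H$ and the affine functions. Then $\sigma\in X$, and $\nabla\mathcal H\sigma=0$ in $B$. So $\int\sigma\mathcal H\sigma=0$, and $\sigma=0$ by Lemma A.2. The space $\mathcal M\mathbb H$ is closed and has finite codimension. Therefore

$$\mathcal Y_{b_0}=\mathcal M\mathbb H+\{\text{affine functions}\}.$$

*Step 4: conclusion.* Since $\int\bar\rho w_I=0$, the function $\sigma_I=\operatorname{div}(\bar\rho w_I)$ annihilates the affine functions. By Step 3, the open mapping theorem and (B.3), its norm in $\mathcal Y_{b_0}^*$ is at most $C\|Lw_I\|_*$. Together with Lemma A.2, this gives

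$$\|\sigma_I\|_*+\|\operatorname{Div}w_I\|_{0,b_2}\lesssim\|Lw_I\|_*,\qquad\|\operatorname{Div}w_I\|_{0,b_1}^2\approx\langle Lw_I,w_I\rangle .$$

By (2.7), for $b=b_1$ and $b=b_2$,

$$\|Z^I\operatorname{Div}w-\operatorname{Div}w_I\|_{0,b}\lesssim\|Dw\|_{|I|-1,b}.$$

If $Z^I=O^I$ consists of rotations, then also $\|O^I\operatorname{div}(\bar\rho w)-\sigma_I\|_*\lesssim\|Dw\|_{|I|-1,b_2}$, because $\|\operatorname{div}(\bar\rho f)\|_*\lesssim\|f/d\|_{0,b_2}$. Now (B.4) follows by induction on $k$, using Lemma B.1(i) for $b_1$ and Lemma B.1(ii) for $b_2$. $\square$
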